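\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\PO}{\mathfrak{PO}}
\newcommand{\AI}{{A_\infty}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
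\newcommand{\be}{\mathbf{1}}
\newcommand{\OL}[1]{\overline{#1}}

\begin{document}
\title[Smoothness and rigidity of Lagrangian tori]{Lagrangian tori at isolated critical points: \\ homological smoothness and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a weakly unobstructed Lagrangian torus in a closed symplectic manifold of dimension $2n$, not assumed to be monotone. We show that its Floer $\AI$-algebra at a critical point of the potential is homologically smooth if and only if the critical point is isolated. We also show that if a second weakly unobstructed torus has non-zero Floer cohomology with $L$ at an isolated critical point, then the two objects are isomorphic up to shift. In particular this Floer cohomology has rank $0$ or $2^n$. These results prove two conjectures of Smith. Both follow from statements about Maurer-Cartan elements and matrix factorizations which hold over any field.
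\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be a Lagrangian torus in a closed symplectic manifold $X$ of dimension $2n$. Holomorphic discs with boundary on $L$ deform the exterior algebra $H^*(L)$ to a filtered $\AI$-algebra \cite{FOOO}. When $L$ is weakly unobstructed, they also define a potential function on the space of degree one deformations of $L$, and each critical point gives a non-zero object of the Fukaya category. Mirror symmetry predicts that this object is the skyscraper sheaf at the critical point, regarded as a matrix factorization of the potential.

Let us recall what is known. Cho \cite{Cho} found that the Floer cohomology of a Fano toric fiber is a Clifford algebra. At a degenerate critical point the higher products matter. Seidel \cite{Se} and Efimov \cite{E} determined them for an immersed curve by formality and finite determinacy. Tu \cite{Tu} compared fibers of Lagrangian torus fibrations with matrix factorizations by Koszul duality, and Cho, Hong and Lau \cite{CHL,CHL2} constructed a localized mirror functor for this purpose. For monotone tori, the image of $L$ under this functor is a Koszul factorization (see \cite{CL}), and Smith \cite{Sm1} identified the whole $\AI$-algebra. His argument uses the filtration by cohomological degree, which holomorphic discs respect because of monotonicity.

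Smith \cite{Sm2} went on to prove that a monotone torus at an isolated critical point split-generates a summand of the Fukaya category. He calls such an object a \emph{toroidal generator} of the summand, and makes two conjectures.
\begin{enumerate}
\item[(I)] The Floer algebra of a weakly unobstructed torus at an isolated critical point is homologically smooth, without monotonicity.
\item[(II)] Two toroidal generators $T_1,T_2$ of the same summand are quasi-isomorphic up to shift.
\end{enumerate}
Smoothness is the hypothesis of the automatic generation criteria of Ganatra \cite{G} and Sanda \cite{Sa}. Towards (II), Smith showed that $(T_1\oplus T_1[1])^{\oplus 2^{n-1}}$ and $(T_2\oplus T_2[1])^{\oplus 2^{n-1}}$ are quasi-isomorphic.

In this paper we prove both conjectures, in stronger forms. A \emph{critical brane} is a weakly unobstructed Lagrangian with a critical point of its potential (Definition \ref{def:brane}). We write $W$ for the Taylor series of the potential at that point, without constant term, and $K_W$ for the Koszul matrix factorization of the residue field.

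\begin{theorem}[Theorem \ref{thm:geo1}]\label{thm:1}
Let $\mathbf{L}$ be a critical brane on $L$, with Floer $\AI$-algebra $\CA$.
\begin{enumerate}
\item If $L$ is a torus, then $\CA$ is quasi-isomorphic to $\End(K_W)$. It is homologically smooth if and only if the critical point is isolated.
\item Suppose only that $H^*(L;\Q)$ is generated in degree one. If the critical point is isolated, then $L$ has the rational cohomology ring of a torus, and the conclusions of (1) hold.
\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem \ref{thm:geo2}]\label{thm:2}
Let $\mathbf{L},\mathbf{L}'$ be critical branes on Lagrangian tori in $X$ with the same critical value. Suppose that the critical point of $\mathbf{L}$ is isolated and that $HF^*(\mathbf{L},\mathbf{L}')\neq 0$. Then the critical point of $\mathbf{L}'$ is isolated, and $\mathbf{L}'$ is isomorphic to $\mathbf{L}$ or to $\mathbf{L}[1]$. In particular
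$$\dim HF^*(\mathbf{L},\mathbf{L}')=2^n.$$
\end{theorem}

The algebraic form of Theorem \ref{thm:2} holds in every characteristic, and gives (II) in the generality in which it was posed (Corollary \ref{cor:toroidal}). For monotone Lagrangians detecting a field factor of quantum cohomology, a statement analogous to Theorem \ref{thm:1}(2) was recently obtained by Piccirilli \cite{P}; the critical point is then non-degenerate. As in (I), weak unobstructedness is a hypothesis throughout. We do not address the question of when it holds.

Let us explain the proofs. The algebra $\CA$ acts on the matrix factorization $M$ of \cite{CHL,Tu}. The complex $\Hom(K_W,M)$ computes the fiber of $M$ at the origin, which is $\CA$. Hence the unit of $\CA$ determines a morphism $K_W\to M$. To show that it is an equivalence we only need the linear parts of the two differentials, so no filtration by degree is involved. For Theorem \ref{thm:2}, we first show that $\mathbf{L}'$ is a matrix factorization of $W$. We then use the deformations of $\mathbf{L}'$ itself to show that the coordinate functions act on it by zero. Here we need the fact, from Cho and Lee \cite[Section 4]{CL}, that the complex deformed by the universal Maurer-Cartan element is the Koszul complex of the partial derivatives of the potential. The proof ends by tensoring with a Koszul complex, as in \cite{Sm2}, and applying the Krull-Schmidt theorem.

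The paper is arranged as follows. Section \ref{sec:mf} collects what we need on matrix factorizations. In Section \ref{sec:mc} we study Maurer-Cartan families and their Koszul complexes. In Section \ref{sec:smooth} we identify the algebra and prove the smoothness criterion. Section \ref{sec:rigid} contains the rigidity theorem, and in Section \ref{sec:geo} we apply these results to Lagrangians.

\begin{notation}
Let $k$ be any field and $n\geq 1$. We put
$$R=k[[x_1,\cdots,x_n]],\quad \fm=(x_1,\cdots,x_n),\quad S=k[[x_1,\cdots,x_n,y_1,\cdots,y_n]].$$
For $W\in\fm^2$, let $J=(\partial_1W,\cdots,\partial_nW)$ and $\Jac(W)=R/J$. We call $W$ \emph{isolated} if $\Jac(W)$ is finite dimensional. In that case the $\partial_iW$ form a regular sequence. Complexes, algebras and categories are $\Z/2$-graded. For an $R$-module $N$ we write $\OL{N}=N/\fm N$. We write $\langle Y\rangle$ for the thick subcategory generated by an object $Y$.
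\end{notation}

\section{Preliminaries on matrix factorizations}\label{sec:mf}
A matrix factorization of $W$ is a $\Z/2$-graded finite free $R$-module with an odd endomorphism $\delta$ such that $\delta^2=W$. They form a dg category $MF(W)$. Since $R$ is complete, its homotopy category is idempotent complete (see \cite[Section 5]{Dyc}). The results of this section are due to Dyckerhoff \cite{Dyc} and Takahashi \cite{Ta}, up to formulation. We include proofs, because we use the explicit maps and allow any field.

Fix $W\in\fm^2$, and define
$$w_i(x,y)=\frac{W(y_1,\cdots,y_{i-1},x_i,\cdots,x_n)-W(y_1,\cdots,y_i,x_{i+1},\cdots,x_n)}{x_i-y_i}.$$
Then $\sum_i(x_i-y_i)w_i=W(x)-W(y)$ and $w_i(x,x)=\partial_iW$. Let $\theta_1,\cdots,\theta_n$ be odd exterior variables, and write $\theta_I=\theta_{i_1}\cdots\theta_{i_j}$ for $I=\{i_1<\cdots<i_j\}$.

\begin{definition}
We define matrix factorizations of $W(x)-W(y)$ and of $W$ by
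\begin{align*}
\Delta&=\Big(S[\theta],\ \delta_\Delta=\sum_i(x_i-y_i)\theta_i+\sum_iw_i(x,y)\partial_{\theta_i}\Big),\\
K_W&=\Big(R[\theta],\ \delta_K=\sum_ix_i\theta_i+\sum_iw_i(x,0)\partial_{\theta_i}\Big),
\end{align*}
and put $E_W=\End_R(K_W)$. For $W=0$ we obtain the Koszul complex $K_0$ of $x_1,\cdots,x_n$.
\end{definition}
Up to shift, $K_W$ is the stabilization of the residue field. The differential of $\OL{K}_W$ is zero.

\begin{lemma}\label{lem:filt}
Let $C=\bigoplus_{j=0}^nC_j$ be a complex with differential $D=D_-+D_0+D_+$, where the three terms change $j$ by $-1,0,1$. Let $\epsilon:C\to C'$ be a chain map which vanishes on $C_j$ for $j>0$. If
$$0\to C_n\xrightarrow{D_-}\cdots\xrightarrow{D_-}C_0\xrightarrow{\epsilon}C'\to0$$
is exact, then $\epsilon$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $z\in\ker\epsilon$ be a cycle, with lowest component $z_j$. Then $D_-z_j=0$, and $\epsilon(z_j)=0$. Hence $z_j=D_-u$ for some $u\in C_{j+1}$, where $C_{n+1}=0$. The cycle $z-Du\in\ker\epsilon$ has only components of index greater than $j$. Repeating this shows that $\ker\epsilon$ is acyclic.
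\end{proof}

\begin{lemma}\label{lem:fiber}
Let $N$ be a $\Z/2$-graded $R$-module, possibly of infinite rank, with an odd endomorphism of square $W$. Suppose that $x_1,\cdots,x_n$ is a regular sequence on $N$. Then
$$\mathrm{ev}:\Hom_R(K_W,N)\to\OL{N},\qquad \psi\mapsto\psi(1)\bmod\fm$$
is a quasi-isomorphism.
\end{lemma}
\begin{proof}
It is a chain map since $\delta_K(1)\in\fm K_W$. Let $C_j$ consist of the maps supported on monomials of $\theta$-degree $j$. Precomposition with $\sum x_i\theta_i$ is, up to sign, the Koszul differential of $x_1,\cdots,x_n$ on $N$. So Lemma \ref{lem:filt} applies.
\end{proof}

\begin{lemma}\label{lem:tensor}
For every matrix factorization $Y$ of $W$, there is a homotopy equivalence
$$Y\otimes_RK_0\cong K_W\otimes_kH^*(\OL{Y}).$$
\end{lemma}
\begin{proof}
For a matrix factorization $Z$ of $W$, Lemma \ref{lem:fiber} gives a quasi-isomorphism
$$\Hom_R(Y\otimes K_0,Z)\cong\Hom_R\big(K_0,\Hom_R(Y,Z)\big)\to\Hom_k(\OL{Y},\OL{Z}).$$
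It also gives $H^*\Hom_R(K_W,Z)\cong H^*(\OL{Z})$. Both are natural in $Z$. Therefore the two sides of the statement represent the same functor $Z\mapsto\Hom_k(H^*\OL{Y},H^*\OL{Z})$.
\end{proof}

Tensoring with the Koszul complex of $r_1,\cdots,r_n\in R$ amounts, up to shift, to taking the cones of $r_1,\cdots,r_n$ in turn. If each $r_i\cdot\id_Y$ is null-homotopic, each cone splits, and the result is
\begin{equation}\label{eq:split}
(Y\oplus Y[1])^{\oplus 2^{n-1}}.
\end{equation}
This applies to $r_i=\partial_iW$, since differentiating $\delta^2=W$ gives $[\delta,\partial_i\delta]=\partial_iW$.

\begin{corollary}\label{cor:gen}
If $W$ is isolated, every non-contractible matrix factorization split-generates $MF(W)$.
\end{corollary}
\begin{proof}
By \eqref{eq:split}, any $Y$ is a summand of its tensor product with the Koszul complex of the $\partial_iW$. That complex resolves a module of finite length, so it is built from $K_0$ by shifts and cones. Hence $Y\in\langle K_W\rangle$ by Lemma \ref{lem:tensor}. If $\OL{Y}$ is acyclic, a lift $h$ of a contraction makes $[\delta,h]$ an automorphism, and $Y$ is contractible. Otherwise Lemma \ref{lem:tensor} gives $K_W\in\langle Y\rangle$.
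\end{proof}

Recall that a dg algebra is \emph{homologically smooth} if its diagonal bimodule is perfect.

\begin{prop}\label{prop:smooth}
If $W$ is isolated, then $E_W$ is homologically smooth.
\end{prop}
\begin{proof}
Write $E=E_W$, and let $K_x,K_y$ be the two base changes of $K_W$ to $S$. Then $P=\Hom_S(K_y,K_x)$ is a non-contractible matrix factorization of $W(x)-W(y)$, which is again isolated. Its endomorphism algebra is the completed tensor product $E\,\widehat{\otimes}\,E^{op}$. As a linearly compact complex, $E$ is the direct sum of its finite dimensional cohomology and a continuously contractible complex. Hence $E\otimes_kE^{op}\to\End_S(P)$ is a quasi-isomorphism.

By Corollary \ref{cor:gen} we have $\Delta\in\langle P\rangle$, so $\Hom_S(P,\Delta)$ is a perfect $E$-bimodule. Take the coefficient of $\theta_1\cdots\theta_n$ in $\Delta$ and set $y=x$. By Lemma \ref{lem:filt}, this gives a quasi-isomorphism of bimodules, of degree $n$,
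$$\Hom_S(P,\Delta)\to\Hom_S(P,R)=\Hom_R(E,R).$$
The supertrace pairing identifies the right hand side with the diagonal bimodule.
\end{proof}

\section{MC families and the Koszul complex of $W$}\label{sec:mc}
\subsection{Maurer-Cartan setup}
Let $\CA$ be a strictly unital $\AI$-algebra over $k$ with $m_0=0$, in the sign convention of \cite{FOOO}. A dg algebra is regarded as an $\AI$-algebra by $m_1=d$ and $m_2(u,v)=(-1)^{|u|}uv$.

\begin{definition}
An \emph{MC family} in $\CA$ with potential $W\in\fm^2$ is an odd element
$$b=\sum_ix_iX_i+(\text{terms of order}\geq2)\in\CA[[x_1,\cdots,x_n]]$$
such that $\sum_{j\geq1}m_j(b,\cdots,b)=W\cdot\be$.
\end{definition}
The linear terms of this equation say that the $X_i$ are cocycles.

\begin{assumption}\label{as:gen}
The algebra $H^*(\CA)$ is non-zero and is generated by $[X_1],\cdots,[X_n]$.
\end{assumption}

A strictly unital $\AI$-morphism $\phi$ sends $b$ to the MC family $\sum_j\phi_j(b,\cdots,b)$, which has the same potential. Every $\CA$ is quasi-isomorphic to a dg algebra, and quasi-isomorphic algebras are related by strictly unital quasi-isomorphisms in both directions \cite{LH}. We may therefore work in any dg model. From now on $\CA$ is a dg algebra, and the equation reads
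\begin{equation}\label{eq:mc}
db-b^2=W\cdot\be.
\end{equation}
Its quadratic terms give $\big(\sum x_i[X_i]\big)^2=-W_2(x)$, where $W_2$ is the quadratic part of $W$. Under Assumption \ref{as:gen}, $H^*(\CA)$ is thus a quotient of the Clifford algebra of $-W_2$. It is spanned by the $2^n$ ordered products of distinct $[X_i]$.

\begin{definition}\label{def:point}
We call $(\CA,b)$ \emph{point-like of dimension $n$} if Assumption \ref{as:gen} holds and $\dim H^*(\CA)=2^n$. Then $H^*(\CA)$ is this Clifford algebra.
\end{definition}

\begin{example}\label{ex:univ}
Consider $b=\delta_K-\delta_\Delta\in E_W[[y]]=\End_S(S[\theta])$. We have
$$db-b^2=\delta_K^2-(\delta_K-b)^2=W(y),$$
so $b$ is an MC family in the variables $y$. Each $X_i-\theta_i$ is an $R$-linear combination of the $\partial_{\theta_j}$. Hence $X_{i_1}\cdots X_{i_j}(1)$ equals $\theta_I$ plus terms of lower $\theta$-degree. By Lemma \ref{lem:fiber} these products form a basis of $H^*(E_W)$, and $(E_W,b)$ is point-like.
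\end{example}

\subsection{The Koszul complex}
By \eqref{eq:mc}, the derivation $d_b=d-[b,-]$ makes $\CB=\CA[[x]]$ a dg algebra over $R$. Differentiating \eqref{eq:mc} gives $d_b(\partial_ib)=\partial_iW\cdot\be$. As in \cite[Section 4]{CL}, the Leibniz rule shows that
\begin{equation}\label{eq:psi}
\Psi:\Big(R[\theta],\ \sum_i\partial_iW\cdot\partial_{\theta_i}\Big)\to(\CB,d_b),\qquad\theta_I\mapsto\partial_{i_1}b\cdots\partial_{i_j}b
\end{equation}
is an $R$-linear chain map. Modulo $\fm$ it induces a map $\OL{\Psi}:k[\theta]\to H^*(\CA)$, which is surjective under Assumption \ref{as:gen}.

\begin{prop}\label{prop:koszul}
Suppose that Assumption \ref{as:gen} holds and that $W$ is isolated. Then $(\CA,b)$ is point-like, and $H^*(\CB)=\Jac(W)\cdot\be$.
\end{prop}
The second conclusion is the computation of \cite{CL}. The first shows that the dimension of $H^*(\CA)$ need not be assumed.
\begin{proof}
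We first claim that, for every $R/J$-module $N$ of finite length, $\Psi$ induces a surjection
\begin{equation}\label{eq:surj}
N[\theta]\to H^*(\CB\otimes_RN).
\end{equation}
Here the source has zero differential. The claim holds for $N=k$. For an extension $0\to N'\to N\to N''\to0$ of modules for which it holds, any class for $N$ can be corrected by an element of $N[\theta]$ so that its image for $N''$ vanishes. It then comes from $N'$. This proves the claim.

Let $\rho_0\in\ker\OL{\Psi}$. The class of $\Psi(\rho_0)$ in $H^*(\CB/J\CB)$ comes from $H^*(\CB\otimes\fm/J)$. By \eqref{eq:surj}, there is $\rho\in R[\theta]$, congruent to $\rho_0$ modulo $\fm$, such that
$$\Psi(\rho)=d_bu+\sum_i\partial_iW\cdot u_i\qquad\text{for some }u,u_i\in\CB.$$
Applying $d_b$, we obtain
$$\sum_i\partial_iW\cdot\big(\Psi(\partial_{\theta_i}\rho)-d_bu_i\big)=0.$$
The $\partial_iW$ are linearly independent in $J/\fm J$, as they form a regular sequence. So each expression in parentheses vanishes modulo $\fm$, that is, $\partial_{\theta_i}\rho_0\in\ker\OL{\Psi}$ for all $i$. A non-zero subspace of $k[\theta]$ stable under all $\partial_{\theta_i}$ contains $1$. Since $H^*(\CA)\neq0$, we conclude that $\OL{\Psi}$ is bijective.

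Therefore the cone of $\Psi$ is acyclic modulo every power of $\fm$. It is the inverse limit of these quotients along surjections, so it is acyclic. The Koszul complex in \eqref{eq:psi} has cohomology $\Jac(W)\cdot1$.
\end{proof}

\section{The algebra $\CA$ and its smoothness}\label{sec:smooth}
\begin{theorem}\label{thm:ident}
If $(\CA,b)$ is point-like with potential $W$, then $\CA$ is quasi-isomorphic to $E_W$.
\end{theorem}
\begin{proof}
Following \cite{CHL,Tu}, let $M=\CA[[x]]$ with $\delta_M(a)=da+(-1)^{|a|}ab$. Then
$$\delta_M^2(a)=a(db-b^2)=Wa,\qquad\delta_M(ua)=(du)a+(-1)^{|u|}u\,\delta_M(a)\quad(u\in\CA).$$
Thus left multiplication makes $\CA$ a dg subalgebra of $\End_R(M)$. By Lemma \ref{lem:fiber},
$$\mathrm{ev}:\Hom_R(K_W,M)\to\OL{M}=\CA$$
is a quasi-isomorphism of left $\CA$-modules. Choose an even cocycle $\psi:K_W\to M$ with $[\mathrm{ev}(\psi)]=[\be]$. Then
\begin{equation}\label{eq:left}
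\CA\to\Hom_R(K_W,M),\qquad u\mapsto u\psi
\end{equation}
is a quasi-isomorphism.

Expand in powers of $x$:
$$\psi=\psi_0+\sum_ix_i\psi_i+\cdots,\qquad\delta_K=\sum_ix_ic_i+\cdots,\qquad\delta_M=d+\sum_ix_i\sigma_i+\cdots,$$
where $\sigma_i(a)=(-1)^{|a|}aX_i$. The equation $\delta_M\psi=\psi\delta_K$ gives
$$d\psi_0=0,\qquad\sigma_i\psi_0+d\psi_i=\psi_0c_i.$$
So the image of $[\psi_0]:k[\theta]\to H^*(\CA)$ is a graded subspace which contains the unit and is stable under right multiplication by every $[X_i]$. By Assumption \ref{as:gen} it is all of $H^*(\CA)$. Both spaces have dimension $2^n$, so $\psi_0:\OL{K}_W\to\OL{M}$ is a quasi-isomorphism. By naturality in Lemma \ref{lem:fiber}, so is
\begin{equation}\label{eq:right}
E_W\to\Hom_R(K_W,M),\qquad e\mapsto\psi e.
\end{equation}

Let $\mathcal{G}$ be the dg algebra of endomorphisms of $\mathrm{Cone}(\psi)$ which preserve $M$ and act on it by an element of $\CA$. Restriction to $M$ and passage to the quotient $K_W[1]$ give surjective dg algebra homomorphisms
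$$\CA\longleftarrow\mathcal{G}\longrightarrow\End_R(K_W[1])\cong E_W.$$
Their kernels are, up to shift, the cones of \eqref{eq:right} and \eqref{eq:left}. Hence both are quasi-isomorphisms.
\end{proof}

\begin{theorem}\label{thm:smooth}
For a point-like $(\CA,b)$ with potential $W$, the following are equivalent.
\begin{enumerate}
\item $W$ is isolated.
\item $\CA$ is homologically smooth.
\item The Hochschild cohomology $HH^*(\CA)$ is finite dimensional.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:ident} we may take $\CA=E_W$. Proposition \ref{prop:smooth} shows that (1) implies (2). Since $H^*(\CA)$ is finite dimensional, (2) implies (3).

For $r\in R$, the central cocycle $r\cdot\id\in E_W$ is a Hochschild cocycle of length zero. It suffices to show that the kernel of the resulting linear map $R\to HH^0(E_W)$ is contained in $J$. Let $b$ be the family of Example \ref{ex:univ}. For a normalized Hochschild cochain $\varphi$, put
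$$\varphi(e^b)=\sum_{j\geq0}\varphi_j(b,\cdots,b)\in E_W[[y]].$$
In $[m,\varphi](e^b)$, the terms where $m$ is inserted into $\varphi$ add up to insertions of $W(y)\cdot\be$. These vanish because $\varphi$ is normalized. The other terms add up to $d_b(\varphi(e^b))$, and here $d_b=[\delta_\Delta,-]$. Thus, if $r\cdot\id$ is a Hochschild coboundary,
$$r(x)\cdot\id=[\delta_\Delta,h]\qquad\text{for some }h\in\End_S(S[\theta]).$$
After setting $y=x$, all entries of $\delta_\Delta$ lie in $J$. Hence $r\in J$.
\end{proof}

\section{Rigidity of point-like objects}\label{sec:rigid}
Let $\CC$ be a unital $\AI$-category over $k$ with finite dimensional morphism spaces in cohomology. Let $\CT$ be the homotopy category of its split-closed triangulated envelope. It is a Krull-Schmidt category. We call an object point-like if its endomorphism algebra carries a point-like MC family.

\begin{assumption}\label{as:dual}
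For $Y,Z\in\CT$, if $\Hom^*(Y,Z)=0$ then $\Hom^*(Z,Y)=0$.
\end{assumption}
This holds when $\CC$ is cyclic or weakly proper Calabi-Yau, since the two spaces are then dual.

\begin{theorem}\label{thm:rigid}
Suppose that Assumption \ref{as:dual} holds. Let $T,T'$ be point-like objects of dimension $n$ with potentials $W,W'$. If $W$ is isolated and $\Hom^*(T,T')\neq0$, then $W'$ is isolated and $T'$ is isomorphic to $T$ or $T[1]$.
\end{theorem}

By Theorem \ref{thm:ident} and Corollary \ref{cor:gen}, there is an equivalence
\begin{equation}\label{eq:equiv}
\langle T\rangle\simeq MF(W),\qquad T\mapsto K_W
\end{equation}
of enhanced categories. We need three lemmas. The first is the usual splitting argument behind automatic generation (cf. \cite{G,Sa}).

\begin{lemma}\label{lem:summand}
Let $Y\in\CT$ satisfy $\Hom^*(T,Y)\neq0$. If $\End^*(Y)$ has no even central idempotent other than $0$ and $1$, then $Y\in\langle T\rangle$. This applies to $Y=T'$.
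\end{lemma}
\begin{proof}
The endomorphism algebra $\CA$ of $T$ is smooth by Theorem \ref{thm:smooth}. Tensoring with its diagonal bimodule shows that every $\CA$-module with finite dimensional cohomology is perfect. Hence $Y_1=hom(T,Y)\otimes_\CA T$ is an object of $\langle T\rangle$, and the evaluation map $Y_1\to Y$ induces an isomorphism on $\Hom^*(T,-)$. Its cone $Y_2$ satisfies $\Hom^*(Y_1,Y_2)=0$, and so $\Hom^*(Y_2,Y_1)=0$. Therefore $Y\cong Y_1\oplus Y_2$, and the projection to $Y_1$ is central. Since $Y_1\neq0$, we have $Y_2=0$.

The algebra $\End^*(T')$ is a Clifford algebra. Split off the radical of the associated bilinear form. This writes the algebra as a graded tensor product of a graded central simple algebra and the Clifford algebra of the radical. The latter is local: it is an exterior algebra if $\mathrm{char}\,k\neq2$, and otherwise it is commutative and generated by square roots of scalars. So there is no non-trivial even central idempotent.
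\end{proof}

\begin{lemma}\label{lem:act}
Let $Y\in MF(W)$ be point-like with potential $W'$. Then $W'$ is isolated, and each $x_i\cdot\id_Y$ is null-homotopic.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:gen}, $Y$ split-generates $MF(W)$. So $\CA'=\End_R(Y)$ is derived Morita equivalent to $E_W$, and the two algebras have the same Hochschild cohomology. Applying Theorem \ref{thm:smooth} to both, we see that $W'$ is isolated.

Let $b'\in\CA'[[y]]$ be the MC family of $Y$. The element $x_i\cdot\id_Y$ is closed and central in $\CA'$, so it is a cocycle for $d_{b'}$. By Proposition \ref{prop:koszul},
$$x_i\cdot\id_Y=g_i(y)\cdot\id_Y+d_{b'}(h_i)$$
for some $g_i\in k[[y]]$ and $h_i\in\CA'[[y]]$. Setting $y=0$, we find that $x_i$ acts on $Y$ as the scalar $g_i(0)$, up to homotopy. A power of $x_i$ lies in $J$, and hence acts by zero. Therefore $g_i(0)=0$.
\end{proof}

\begin{lemma}\label{lem:count}
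Let $Y\in MF(W)$, and suppose that every $x_i\cdot\id_Y$ is null-homotopic. Put $s=\frac12\dim\Hom^*(K_W,Y)$. Then
\begin{equation}\label{eq:count}
(Y\oplus Y[1])^{\oplus2^{n-1}}\cong(K_W\oplus K_W[1])^{\oplus s},\qquad(2s)^2=2^n\dim\End^*(Y).
\end{equation}
\end{lemma}
\begin{proof}
Since $W\neq0$, the even and odd parts of $Y$ have equal rank. By Lemma \ref{lem:fiber}, $H^*(\OL{Y})$ thus has dimension $s$ in each parity. The isomorphism follows by computing $Y\otimes K_0$ with \eqref{eq:split} and with Lemma \ref{lem:tensor}. Taking dimensions of endomorphism algebras gives $4^n\dim\End^*(Y)=(2s)^2\,2^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Lemma \ref{lem:summand} and \eqref{eq:equiv}, $T'$ corresponds to a point-like object $Y\in MF(W)$. Lemma \ref{lem:act} shows that $W'$ is isolated and that Lemma \ref{lem:count} applies. Since $\dim\End^*(Y)=2^n$, we get $s=2^{n-1}$. By the Krull-Schmidt theorem,
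\begin{equation}\label{eq:ks}
T'\oplus T'[1]\cong T\oplus T[1].
\end{equation}

Suppose that the quadratic part of $W$ vanishes. Then $\End^*(T)$ is an exterior algebra, its even part is local, and $T$ is indecomposable. The right hand side of \eqref{eq:ks} has exactly two indecomposable summands. Hence $T'$ is indecomposable and is isomorphic to one of them. The same argument works if the quadratic part of $W'$ vanishes.

Otherwise, each of the two Clifford algebras contains an odd element whose square is a non-zero scalar. Then $T\cong T[1]$ and $T'\cong T'[1]$, so \eqref{eq:ks} becomes $T'^{\oplus2}\cong T^{\oplus2}$. Thus $T'\cong T$.
\end{proof}

\section{Application to Lagrangian Floer theory}\label{sec:geo}
\subsection{Critical branes}
Let $\Lambda$ be the Novikov field over $\C$, with valuation ring $\Lambda_0$ and maximal ideal $\Lambda_+$. Let $L\subset X$ be a closed connected relatively spin Lagrangian with a rank one local system. We use the following output of \cite{FOOO,F}. The module $H^*(L;\Lambda_0)$ carries a strictly unital filtered $\AI$-structure. Modulo $\Lambda_+$, the operations $m_0,m_1$ vanish and $m_2$ is the cup product, up to sign.

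\begin{definition}\label{def:brane}
We say that $L$ is \emph{weakly unobstructed} if
$$\sum_{j\geq0}m_j(b,\cdots,b)=\PO(b)\cdot\be\qquad\text{for all }b\in H^1(L;\Lambda_+).$$
A \emph{critical brane} $\mathbf{L}$ is such an $L$ together with a critical point $b_0$ of $\PO$. Its \emph{Floer algebra} $\CA$ is $H^*(L;\Lambda)$ with the deformed operations $m_j^{b_0}$, $j\geq1$.
\end{definition}
This is the setting of (I). For example, all torus fibers of compact toric manifolds are weakly unobstructed \cite{FOOO2}. Choose a basis $X_1,\cdots,X_r$ of $H^1(L;\Q)$, and put
$$W(x)=\PO\Big(b_0+\sum_ix_iX_i\Big)-\PO(b_0)\in\Lambda[[x_1,\cdots,x_r]].$$
A power series over $\Lambda_0$ which vanishes on $\Lambda_+^r$ is zero. Hence $\sum x_iX_i$ is an MC family in $\CA$ with potential $W$.

\begin{theorem}\label{thm:geo1}
Let $\mathbf{L}$ be a critical brane such that $H^*(L;\Q)$ is generated in degree one.
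\begin{enumerate}
\item If $H^*(L;\Q)$ is the exterior algebra on $H^1(L;\Q)$, then $\CA\simeq E_W$, and $\CA$ is homologically smooth if and only if $W$ is isolated.
\item If $W$ is isolated, then $H^*(L;\Q)$ is this exterior algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
The unit and the iterated $m_2^{b_0}$-products of the $X_i$ span $H^*(L;\Lambda_0)$ modulo $\Lambda_+$. By Nakayama's lemma they span it. They are cocycles by the Leibniz rule. So $m_1^{b_0}=0$, Assumption \ref{as:gen} holds, and $\dim H^*(\CA)=\dim H^*(L;\Q)$. Now (1) follows from Theorems \ref{thm:ident} and \ref{thm:smooth}. In case (2), Proposition \ref{prop:koszul} gives $\dim H^*(L;\Q)=2^r$, so the surjection from the exterior algebra is an isomorphism.
\end{proof}

\subsection{Pairs of Lagrangians}
For a finite collection of cleanly intersecting Lagrangians, Abouzaid, Fukaya, Oh, Ohta and Ono \cite{AFOOO} construct a cyclic unital filtered $\AI$-category. We understand Definition \ref{def:brane} with respect to this structure. The branes with a fixed value of the potential form a category $\CC$ as in Section \ref{sec:rigid}, and cyclicity gives Assumption \ref{as:dual}. We use no other property of the construction.

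\begin{theorem}\label{thm:geo2}
Let $\mathbf{L},\mathbf{L}'\in\CC$ be critical branes on Lagrangian tori, with potentials $W,W'$. If $W$ is isolated and $HF^*(\mathbf{L},\mathbf{L}')\neq0$, then $W'$ is isolated and $\mathbf{L}'\cong\mathbf{L}$ or $\mathbf{L}[1]$. In particular $\dim HF^*(\mathbf{L},\mathbf{L}')=2^n$, and if the tori are transverse they meet in at least $2^n$ points.
\end{theorem}
\begin{proof}
By the proof of Theorem \ref{thm:geo1}, both objects are point-like of dimension $n$. Apply Theorem \ref{thm:rigid}. In the transverse case the Floer complex has one generator for each intersection point.
\end{proof}

\begin{corollary}\label{cor:toroidal}
In the monotone Fukaya category over any field, two toroidal generators of the same summand are quasi-isomorphic up to shift.
\end{corollary}
\begin{proof}
Smith \cite[Section 1.1]{Sm2} shows that the summand split-generated by a toroidal generator is quasi-equivalent to $MF(W)$, where $W$ is the isolated Taylor series of its potential in $n$ variables, and that the generator corresponds to the stabilized residue field. By Example \ref{ex:univ}, both generators are point-like of dimension $n$. The summand satisfies Assumption \ref{as:dual}, since by Corollary \ref{cor:gen} there are non-zero morphisms between any two of its non-zero objects. For the same reason the two generators are not orthogonal. So Theorem \ref{thm:rigid} applies.
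\end{proof}

\begin{example}
One of the critical points must be assumed isolated in Theorem \ref{thm:geo2}. A meridian and a longitude of $T^2$ bound no non-constant discs, so both have potential $W=0$. They define critical branes whose Floer cohomology has rank $1$, and they are not isomorphic up to shift. By Theorem \ref{thm:geo1}, neither has a smooth Floer algebra.
\end{example}

\begin{thebibliography}{AFOOO}

\bibitem[AFOOO]{AFOOO} M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.

\bibitem[Cho]{Cho} C.-H. Cho, \emph{Products of Floer cohomology of torus fibers in toric Fano manifolds}, Comm. Math. Phys. \textbf{260} (2005).

\bibitem[CHL1]{CHL} C.-H. Cho, H. Hong and S.-C. Lau, \emph{Localized mirror functor for Lagrangian immersions, and homological mirror symmetry for $\mathbb{P}^1_{a,b,c}$}, J. Differential Geom. \textbf{106} (2017).

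\bibitem[CHL2]{CHL2} C.-H. Cho, H. Hong and S.-C. Lau, \emph{Localized mirror functor constructed from a Lagrangian torus}, J. Geom. Phys. \textbf{136} (2019).

\bibitem[CL]{CL} C.-H. Cho and S. Lee, \emph{Kodaira-Spencer map, Lagrangian Floer theory and orbifold Jacobian algebras}, arXiv:2007.11732.

\bibitem[Dyc]{Dyc} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011).

\bibitem[Efi]{E} A. I. Efimov, \emph{Homological mirror symmetry for curves of higher genus}, Adv. Math. \textbf{230} (2012).

\bibitem[Fuk]{F} K. Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. \textbf{50} (2010).

\bibitem[FOOO1]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. \textbf{46}, 2009.

\bibitem[FOOO2]{FOOO2} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Floer theory on compact toric manifolds, I}, Duke Math. J. \textbf{151} (2010).

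\bibitem[Gan]{G} S. Ganatra, \emph{Automatically generating Fukaya categories and computing quantum cohomology}, arXiv:1605.07702.

\bibitem[LH]{LH} K. Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, Ph.D. thesis, Universit\'e Paris 7, 2003.

\bibitem[Pic]{P} A. Piccirilli, \emph{Graded quantum cohomology and Lagrangian branes}, arXiv:2612.38119.

\bibitem[San]{Sa} F. Sanda, \emph{Computation of quantum cohomology from Fukaya categories}, Int. Math. Res. Not. (2021).

\bibitem[Sei]{Se} P. Seidel, \emph{Homological mirror symmetry for the genus two curve}, J. Algebraic Geom. \textbf{20} (2011).

\bibitem[Smi1]{Sm1} J. Smith, \emph{Superfiltered $A_\infty$-deformations of the exterior algebra, and local mirror symmetry}, J. Lond. Math. Soc. \textbf{105} (2022).

\bibitem[Smi2]{Sm2} J. Smith, \emph{Quantum cohomology and Fukaya summands from monotone Lagrangian tori}, arXiv:2409.07922.

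\bibitem[Tak]{Ta} R. Takahashi, \emph{Classifying thick subcategories of the stable category of Cohen-Macaulay modules}, Adv. Math. \textbf{225} (2010).

\bibitem[Tu]{Tu} J. Tu, \emph{Homological mirror symmetry and Fourier-Mukai transform}, Int. Math. Res. Not. (2015).

\end{thebibliography}
\end{document}
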